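\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modu}{mod}
\newcommand{\Lotimes}{\otimes^{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{The $A_\infty$ Deformation Theory of a Subscheme and the
Reconstruction of Formal Neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
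Segal proved that the completion of an algebra $A$ at a split
semi-simple quotient $S$ can be recovered from the $A_\infty$-algebra
$\Ext_A(S,S)$. We extend this to every regular noetherian quotient $S$,
with no splitting and no noetherian or commutativity condition on $A$.
Among algebras $S$ that are finite over a finitely generated centre this
is the exact range: every singular one has infinitely many
non-isomorphic thickenings with the same Ext algebra. For commutative
$S$ we also show that the first-order neighbourhood is always determined
if and only if $S$ is Gorenstein.
\end{abstract}

\tableofcontents

\section{Introduction}

In many situations an algebra can be read off from the cohomology of one
of its modules. A very clean local statement of this kind is due to
Segal \cite[Theorem 2.14]{segal}. He takes an algebra $A$ augmented over
$S=k^r$, with augmentation ideal $I$ and with $\Ext^1_A(S,S)$
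finite-dimensional, and shows that the $A_\infty$ products on
$\Ext_A(S,S)$ supply generators and relations for the completion
$$\hat{A}=\varprojlim A/I^n .$$
Geometrically, the Ext algebra of a point knows the formal neighbourhood
of that point. What happens if we replace the point by an arbitrary
closed subscheme?

To make this precise, fix an algebra $S$ over a field $k$. An
\textit{ambient algebra} for $S$ is an algebra $A$ with a surjection
$A\to S$, whose kernel $I$ has $I/I^2$ finitely generated as a right
$S$-module. For $S=k^r$ this is Segal's finiteness assumption, because
$\Ext^1_A(S,S)$ is then dual to $I/I^2$. The \textit{$n$th
neighbourhood} of $S$ in $A$ is the algebra $A/I^{n+1}$ together with
its ideal $I/I^{n+1}$.

We say that \textit{Ext determines the $n$th neighbourhood of $S$} if,
whenever two ambient algebras $A$ and $A'$ have
$$\Ext_A(S,S)\cong\Ext_{A'}(S,S)$$
as $A_\infty$-algebras, their $n$th neighbourhoods are isomorphic. We
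say that \textit{Ext determines the completion} if such isomorphisms can
be found for all $n$ compatibly, so that $\hat{A}\cong\hat{A}'$.

\begin{thm}\label{main}
Let $S$ be an algebra which is finite as a module over a finitely
generated central $k$-subalgebra.
\begin{enumerate}
\item[(i)] If $S$ is regular then Ext determines the completion.
\item[(ii)] If $S$ is not regular then Ext does not even determine the
second neighbourhood. Moreover there are infinitely many pairwise
non-isomorphic ambient algebras, each with $I$ finite-dimensional and
nilpotent, whose Ext algebras are all $A_\infty$-isomorphic.
\item[(iii)] If $S$ is commutative then Ext determines the first
neighbourhood if and only if $S$ is Gorenstein.
\end{enumerate}
\end{thm}

So for an affine scheme of finite type the answer is complete. The Ext
algebra is guaranteed to see the neighbourhood to order $\infty$, $1$ or
$0$, according to whether the scheme is regular, singular but
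Gorenstein, or not Gorenstein.

Part (i) actually holds for every right noetherian regular $S$, and it
comes with a recipe for $\hat{A}$. It also has a version for singular
$S$, in which we use the Ext algebra of a larger module $S\oplus G$ that
generates $D^b(\modu S)$ (Theorem \ref{reconstruction}). When $S$ is
finite-dimensional these are exactly the modules $G$ that work
(Corollary \ref{whichG}). Finally, the assumption on $I/I^2$ cannot be
dropped, even for $S=k$ (Proposition \ref{infinite}).

The examples in (ii) are commutative whenever $S$ is commutative and has
a singular $k$-point. Those in (iii) are non-commutative, and we do not
know if this can be avoided. We also leave open the `only if' half of
(iii) for non-commutative $S$. Earlier work is discussed at the start of
Sections \ref{sectpositive} and \ref{sectnegative}.

\subsection{An example}

Take $S=k[x]/(x^2)$, and for $n\geq 2$ consider the ambient algebra
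$$A_n=k[x,y]/(x^2,\;xy,\;y^n), \qquad I=(y).$$
Suppose that $N$ is an $A_n$-module built from copies of $S$ by
extensions. Then $N$ is free over $k[x]/(x^2)$, so the kernel of $x$ on
$N$ is $xN$. The relation $xy=0$ gives $yN\subset xN$, and hence
$$y^2N\subset xyN=0 .$$
Thus no iterated extension of $S$ can detect the value of $n$. We will
show that the whole $A_\infty$-algebra $\Ext_{A_n}(S,S)$ cannot detect
it either. Compare this with the smooth point $k$ inside $k[y]/(y^n)$,
where $n$ is recorded by the product $m_n$.

The same thing happens for reduced schemes. Let $S$ be a nodal curve,
and attach a plane curve $\{f(y,z)=0\}$ transversally at the node, where
$0\neq f\in (y,z)^2$. By Theorem \ref{samepoincare} the Ext algebra of
$S$ in the union is independent of $f$.

\subsection{The heuristic argument}

Here is an informal reason for the three cases; none of the proofs
depend on it. The Ext algebra is the $S$-linear dual of the coalgebra
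$S\Lotimes_A S$. By descent this coalgebra ought to know the completion,
so the question is how much is lost when we dualize.

There are two pitfalls. Firstly, the conormal module $I/I^2$ might not
be recoverable from its derived dual, and this danger disappears when
$S$ is Gorenstein. Secondly, the product on Ext only sees the coproduct
through maps of the form
$$N^\vee\Lotimes_S N'^\vee\longrightarrow (N'\Lotimes_S N)^\vee .$$
These are isomorphisms for perfect complexes, but at a singular point
they miss precisely the part that records the multiplication
$I/I^2\otimes I/I^2\to I^2/I^3$. Both pitfalls already appear in
Efimov's analysis of infinitesimal extensions \cite{efimov}.

\subsection{Notation and basics}

The field $k$ is arbitrary, algebras are associative and unital, and
undecorated tensor products are over $k$. Modules are right modules (pass
to opposite algebras to compare with \cite{segal}), and $\modu S$ is the
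category of finitely generated ones. We use cohomological gradings and
the Koszul sign rule. We write
$$X^*=\Hom_k(X,k),\qquad X^\vee=\RHom_S(X,S).$$

A right noetherian algebra is \textit{regular} if all its finitely
generated modules have finite projective dimension. A two-sided
noetherian algebra is \textit{Gorenstein} if it has finite injective
dimension over itself on each side. For finitely generated commutative
algebras these are the usual notions.

The $A_\infty$-algebra $\Ext_A(M,M)$ is the minimal model of the dga
$\RHom_A(M,M)$. Two minimal models are isomorphic exactly when the dgas
are joined by a chain of quasi-isomorphisms \cite{keller}, a relation we
denote by $\simeq$. So from now on we work with dgas. The thick
subcategory generated by an object $M$ is denoted by $\langle M\rangle$.
The functor $\RHom_A(M,-)$ identifies $\langle M\rangle\subset D(A)$
with the category of perfect modules over $\RHom_A(M,M)$, and takes $M$
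to the free module \cite{keller2}.

\section{Reconstructing the neighbourhoods}\label{sectpositive}

Segal's theorem, which itself builds on the graded result of Lu,
Palmieri, Wu and Zhang \cite{LPWZ}, has been extended in two main
directions. The first keeps the quotient semi-simple. Wang-Erickson
\cite{WE} gives presentations for finite-dimensional representations,
Kawamata \cite{kawamata} treats sheaves, and Booth \cite{booth} proves a
derived version.

The second allows a bigger quotient and uses the derived double
centralizer, that is, the derived endomorphisms of $S$ as a module over
$\RHom_A(S,S)$. Dwyer, Greenlees and Iyengar \cite{DGI} and Efimov
\cite{efimov} prove that this is $\hat{A}$ when $A$ is commutative
noetherian and $S$ is regular; see also \cite{PSY}. The closest
non-commutative result is that of Minamoto \cite{minamoto}. He assumes
that every $A/I^n$ lies in $\langle S\rangle$, and also that the derived
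category of $I$-torsion modules is equivalent to the category of
complexes with torsion cohomology. This second assumption can fail even
in Segal's setting, for example for the trivial representation of
$\mathfrak{sl}_2(\mathbb{C})$, and we will not need it.

Our method is to find the nilpotent $A$-modules inside the category of
perfect modules over the Ext algebra. For semi-simple $S$ this idea is
Keller's \cite[Section 7]{keller}.

\subsection{Nilpotent modules}

Let $S$ be right noetherian, and let $A$ be an ambient algebra. If two
bimodules are finitely generated on the right then so is their tensor
product over $S$. Hence each $I^n/I^{n+1}$ lies in $\modu S$, and each
$A/I^n$ is right noetherian. It follows that
$$\cN(A)=\bigcup_n\ \modu A/I^n$$
is closed under submodules, quotients and extensions, and that each of
its objects has a finite filtration with factors in $\modu S$.

Choose a module $M=S\oplus G\in\modu S$ such that
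$\langle M\rangle=D^b(\modu S)$. If $S$ is regular we can take $G=0$.
Now regard $M$ as an $A$-module, and let $\cT=\langle M\rangle\subset D(A)$.

\begin{lem}\label{intrinsic}
The category $\cN(A)$ is the heart of a t-structure on $\cT$. This
t-structure, and the operation $N\mapsto NI$ on its heart, are
determined by the triangulated category $\cT$ and its object $S$.
\end{lem}
\begin{proof}
Restriction $D^b(\modu S)\to D(A)$ is exact, so $\cT$ contains
$\modu S$, and hence all bounded complexes with cohomology in $\cN(A)$.
Such complexes form a thick subcategory containing $M$, so they make up
the whole of $\cT$. Therefore the standard t-structure restricts to
$\cT$, with heart $\cN(A)$.

If $H^{-j}(X)$ is the lowest non-zero cohomology of $X\in\cT$, then
$$\Hom(S[j],X)=\Hom_A(S,H^{-j}(X))\neq 0,$$
because $I$ acts nilpotently on $H^{-j}(X)$. So $X\in\cT^{\geq 0}$ if
and only if $\Hom(S[j],X)=0$ for all $j>0$, and this determines the
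t-structure. Lastly, $NI$ is the smallest subobject of $N$ for which
$N/NI$ is a quotient of a finite sum of copies of $S$.
\end{proof}

\begin{thm}\label{reconstruction}
Let $S$ be right noetherian, and let $M=S\oplus G\in\modu S$ generate
$D^b(\modu S)$. Let $A$ and $A'$ be ambient algebras, and suppose that
$$\RHom_A(M,M)\simeq\RHom_{A'}(M,M),$$
where the induced automorphism of $H^0=\End_S(M)$ fixes the projector
onto $S$. Then there are compatible isomorphisms $A/I^n\cong A'/I'^n$
for all $n\geq1$.
\end{thm}
\begin{proof}
The hypothesis gives a $k$-linear exact equivalence $\Phi:\cT\to\cT'$
with $\Phi(S)\cong S$. By Lemma \ref{intrinsic} it restricts to an
equivalence $\cN(A)\to\cN(A')$ with $\Phi(NI)=\Phi(N)I'$. So for each
$n$ it restricts to an equivalence
$$\modu A/I^n\longrightarrow\modu A'/I'^n .$$
Thus $P_n=\Phi(A/I^n)$ is a projective $A'/I'^n$-module, the maps
$P_{n+1}\to P_n$ are surjective, and they identify $P_n/P_nI'$ with
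$P_1\cong S$.

Let $p_1\in P_1$ correspond to $1\in S$, and lift it step by step to
elements $p_n\in P_n$. The map
$$A'/I'^n\to P_n,\qquad a\mapsto p_na$$
is an isomorphism modulo $I'$. It is surjective since $I'$ acts
nilpotently, and so it splits. Its kernel $N$ therefore satisfies
$N=NI'$, and must vanish. We get isomorphisms of algebras
$$A/I^n=\End_A(A/I^n)\xrightarrow{\ \Phi\ }\End_{A'}(P_n)\cong A'/I'^n .$$
They are compatible because $p_{n+1}$ maps to $p_n$.
\end{proof}

Taking $G=0$ proves Theorem \ref{main}(i). Note that compatibility with
the case $n=1$ forces these isomorphisms to carry $I$ to $I'$.

\begin{rem}
The proof tells us how to compute $A/I^n$ from the Ext algebra. Form the
category of perfect modules, and pass to the heart given by Lemma
\ref{intrinsic}. Among the objects killed by $I^n$, find the projective
one $P$ with $P/PI\cong S$, and take its endomorphisms. When $S=k^r$ the
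heart consists of twisted complexes in degree zero
\cite[Section 7]{keller}, and the equation defining a twisted complex is
the homotopy Maurer--Cartan equation that appears in Segal's
presentation.
\end{rem}

\begin{rem}
If $k$ is perfect, then for every $S$ as in Theorem \ref{main} the
category $D^b(\modu S)$ is generated by a single object \cite{ELS}. We
can take $G$ to be the sum of the cohomology modules of this object. So
even for singular $S$ there is one module whose Ext algebra determines
the completion in every ambient algebra.
\end{rem}

\subsection{The Gorenstein case}

Write $S^e=S^{op}\otimes S$. Recall that the square-zero extension
$A/I^2\to S$ is classified by the bimodule $I/I^2$ together with a
Hochschild class
$$\eta\in HH^2(S,I/I^2).$$
We will recover both of them from the Ext algebra.

\begin{thm}\label{gorenstein}
If $S$ is Gorenstein, commutative or not, then Ext determines the first
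neighbourhood of $S$.
\end{thm}
\begin{proof}
Let $E=\RHom_A(S,S)$. Since $H^{<0}(E)=0$ and $H^0(E)=S$, the subalgebra
$\tau_{\leq0}E$ is canonically quasi-isomorphic to $S$. So the dga $E$
alone determines a triangle
\begin{equation}\label{triangle}
S\to E\to\bar{E}\to S[1]
\end{equation}
in $D(S^e)$. If $E\simeq E'$ then the two triangles are isomorphic, once
we have composed $A'\to S$ with the induced automorphism of $S$.

Let $C=S\Lotimes_AS$, and let $\bar{C}$ be the fibre of the
multiplication $C\to S$. By adjunction $E=C^\vee$, and (\ref{triangle})
is the dual of the triangle $\bar{C}\to C\to S$.

Let $N$ be a bimodule that is finitely generated on the right. Since $S$
is Gorenstein, the map $N\to\RHom_{S^{op}}(N^\vee,S)$ is an isomorphism.
So for every $X\in D(S^e)$ we have natural isomorphisms
$$\Hom_{D(S^e)}(N^\vee,X^\vee)\cong\Hom_{D(S^e)}(N^\vee\Lotimes_SX,S)
\cong\Hom_{D(S^e)}(X,N).$$
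No finiteness condition on $X$ is needed here. In particular, the map
\begin{equation}\label{fromE}
\Hom_{D(S^e)}(N^\vee,\bar{E}[1])\to\Hom_{D(S^e)}(N^\vee,S[2])=HH^2(S,N)
\end{equation}
coming from (\ref{triangle}) is, up to sign, the connecting map
$$\Hom_{D(S^e)}(\bar{C},N[1])\to HH^2(S,N).$$

We compute this with Hochschild cochains. We have
$\RHom_{S^e}(C,N)=C^\bullet(A,N)$, so
$$\RHom_{S^e}(\bar{C},N)=C^\bullet(A,N)/C^\bullet(S,N).$$
This complex vanishes in degree zero, and in degree one it is
$\Hom_k(I,N)$. Given $f:I\to N$, extend it linearly to
$\tilde{f}:A\to N$. Then $f$ is a cocycle exactly when
$$a\tilde{f}(b)-\tilde{f}(ab)+\tilde{f}(a)b$$
vanishes whenever $a$ or $b$ lies in $I$, which says that $f$ is a
bimodule map $I/I^2\to N$. If we choose $\tilde{f}$ to vanish on a
linear section of $A\to S$, the same expression shows that the
connecting map sends $f$ to $-f_*\eta$.

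So the source of (\ref{fromE}), as a functor of $N$, is represented by
$I/I^2$, and (\ref{fromE}) is the natural transformation given by
$\pm\eta$. Since $I/I^2$ is itself finitely generated on the right,
Yoneda's lemma shows that $E$ determines the pair $(I/I^2,\eta)$ up to
isomorphism.
\end{proof}

\section{Different neighbourhoods with the same Ext algebra}
\label{sectnegative}

Efimov \cite{efimov} showed that the double centralizer can differ from
the completion when regularity is dropped. This rules out one recipe,
but it leaves open the possibility that some other recipe works. Here we
rule out all recipes, over every singular $S$, by constructing different
ambient algebras with quasi-isomorphic Ext dgas.

Our main construction is a kind of fibre product. For fibre products of
local rings it is well known that the Yoneda algebra of the residue
field is a free product, see Moore \cite{moore} and the references
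there. Proposition \ref{model} is a chain-level relative of this fact.

\subsection{A model for the Ext algebra}

Let $\tilde{A}=S\oplus\tilde{I}$ be a dga in non-positive degrees, where
$S$ is a subalgebra, and $\tilde{I}$ is a dg ideal whose terms are
projective right $S$-modules. Let
$$K=\bigoplus_{m\geq0}\tilde{I}[1]^{\otimes_Sm}$$
be its bar construction relative to $S$, with the deconcatenation
coproduct $\Delta$. For bounded-above complexes $X,Y$ of projective
$S$-modules we set
$$\cK(X,Y)=\Hom_S(X\otimes_SK,Y),\qquad
f\circ g=f\,(g\otimes1)(1\otimes\Delta).$$
This is a dg-category. The terms with $m=0$ form a subcategory, whose
morphism complexes are $\Hom_S(X,Y)$. The next lemma is the relative
form of \cite[Lemma 2.6]{segal}.

\begin{lem}\label{bar}
We have $\cK(X,X)\simeq\RHom_{\tilde{A}}(X,X)$, where $\tilde{I}$ acts
on $X$ by zero.
\end{lem}
\begin{proof}
The relative bar resolution $\mathcal{B}=X\otimes_SK\otimes_S\tilde{A}$
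maps quasi-isomorphically to $X$. It is homotopically projective over
$\tilde{A}$, because the filtration by $m$ has factors induced from
bounded-above complexes of projective $S$-modules. Composition with
$\mathcal{B}\to X$ is therefore a quasi-isomorphism
$$\Hom_{\tilde{A}}(\mathcal{B},\mathcal{B})\to
\Hom_{\tilde{A}}(\mathcal{B},X)=\cK(X,X).$$
It has the section
$g\mapsto(g\otimes1\otimes1)(1\otimes\Delta\otimes1)$, which is a map of
dgas.
\end{proof}

\subsection{Attaching an algebra at a singular point}

Let $S$ be right noetherian, let $M\in\modu S$, and let $L$ be a
non-zero finite-dimensional $S$-module. Let $B=k\oplus\bar{B}$ be an
augmented algebra with each $\Tor^B_i(k,k)$ finite-dimensional. We
define
$$A_B=S\oplus I,\qquad I=L^*\otimes\bar{B}\otimes L,$$
where $S$ acts on $I$ through the outer factors, and
$$(\xi\otimes b\otimes l)(\xi'\otimes b'\otimes l')
=\xi'(l)\ \xi\otimes bb'\otimes l' .$$
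Then $I^n=L^*\otimes\bar{B}^n\otimes L$, so $A_B$ is an ambient algebra.
If $L$ is one-dimensional then $A_B$ is the fibre product $S\times_kB$.

Choose resolutions $X\to M$ and $F\to L$ by finitely generated free
$S$-modules, and put
$$R=\Hom_S(X,X),\qquad P=\Hom_S(F,X).$$
So $P$ is a left dg $R$-module. Let $\Gamma=k\oplus\bar{\Gamma}$ be the
bar construction of $B$, and let $D=\bar{\Gamma}^*$. This is a
non-unital dga, with product
$\beta\beta'=\beta(\beta'\otimes1)\Delta$, and its cohomology is
$\Ext^{>0}_B(k,k)$.

\begin{defn}
A \textit{gluing datum} consists of a right dg $R$-module $Q$, a complex
$C$, a cocycle $1_C\in C^0$ which is not a coboundary, and a chain map
$$\phi:Q\otimes_RP\to C .$$
Given these, let $W$ be the quotient of
$\bigoplus_{j\geq1}D\otimes(C\otimes D)^{\otimes j-1}$ by the relations
that replace $\beta\otimes1_C\otimes\beta'$, in any position, by
$\beta\beta'$. We define a dga
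$$\Sigma_B(Q,C)=R\ \oplus\ P\otimes W\otimes Q .$$
Here $R$ acts on the second summand through $P$ and $Q$, and
$$(p\otimes w\otimes q)(p'\otimes w'\otimes q')
=p\otimes\big(w\otimes\phi(q\otimes p')\otimes w'\big)\otimes q' .$$
\end{defn}

Since $k$ is a field, there is a chain map $\lambda:C\to k$ with
$\lambda(1_C)=1$. For any such $\lambda$, with kernel $\bar{C}$, the
associativity of $D$ gives an isomorphism of complexes
\begin{equation}\label{words}
W=\bigoplus_{j\geq1}D\otimes(\bar{C}\otimes D)^{\otimes j-1}.
\end{equation}
It follows that a map of gluing data which is a quasi-isomorphism on $Q$
and on $C$ induces a quasi-isomorphism of the dgas $\Sigma_B$. To see
this, choose $\lambda$ on the target, pull it back to the source, and
apply the K\"unneth formula to (\ref{words}).

The \textit{tautological} gluing datum has
$$Q=\Hom_S(X,F),\qquad C=\Hom_S(F,F),$$
with $1_C$ the identity and $\phi$ given by composition.

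\begin{prop}\label{model}
For the tautological gluing datum we have
$$\Sigma_B(Q,C)\simeq\RHom_{A_B}(M,M).$$
\end{prop}
\begin{proof}
Put $U=F\otimes_SL^*$, and let $e:U\to L\otimes_SL^*\to k$ be the
evaluation map. Let $\tilde{I}=L^*\otimes\bar{B}\otimes F$, with the
product given by the formula for $I$, using $e$ as the pairing. Then
$\tilde{A}=S\oplus\tilde{I}$ maps quasi-isomorphically to $A_B$, so by
Lemma \ref{bar} the right-hand side is $\cK(X,X)$.

First we construct a map. We have
$$F\otimes_SK=\bigoplus_{m\geq0}(U\otimes\bar{B}[1])^{\otimes m}\otimes F,$$
and applying $e$ to every factor $U$ gives a chain map
$\pi:F\otimes_SK\to\Gamma\otimes F$. For $\beta\in D$ we put
$$\hat{\beta}=(\beta\otimes1)\pi\ \in\cK(F,F).$$
The formula for composition in $\cK$ shows that
$\beta\mapsto\hat{\beta}$ is a map of non-unital dgas. So we get a map
of dgas $\Sigma_B(Q,C)\to\cK(X,X)$, which is the inclusion on $R$ and
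sends
\begin{equation}\label{comparison}
p\otimes\beta_1\otimes c_1\otimes\cdots\otimes\beta_j\otimes q\ \mapsto\
p\circ\hat{\beta}_1\circ c_1\circ\cdots\circ\hat{\beta}_j\circ q .
\end{equation}

Next we split up the target. Choose $u\in U^0$ with $e(u)=1$. It is a
cocycle because $U^1=0$, so $U=ku\oplus\bar{U}$ as complexes, where
$\bar{U}=\ker e$. Write $\Xi=X\otimes_SL^*$. Apart from the summand $X$,
the complex $X\otimes_SK$ consists of words
$$\Xi\otimes\bar{B}[1]\otimes U\otimes\bar{B}[1]\otimes\cdots
\otimes U\otimes\bar{B}[1]\otimes F .$$
The bar differential multiplies two letters from $\bar{B}$ if they are
separated by $u$, and gives zero if they are separated by an element of
$\bar{U}$. Grouping the letters into maximal blocks joined by $u$, we
get an isomorphism of complexes
$$X\otimes_SK=X\oplus\bigoplus_{j\geq1}V_j\otimes F,\qquad
V_j=\Xi\otimes\bar{\Gamma}\otimes(\bar{U}\otimes\bar{\Gamma})^{\otimes j-1}.$$
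Hence $\cK(X,X)=R\times\prod_j\Hom_k(V_j,P)$.

Now we compare the two sides. The maps
\begin{align*}
Q&\to\Xi^*=\Hom_S(X,L), & q&\mapsto e(q\otimes1),\\
C&\to U^*=\Hom_S(F,L), & c&\mapsto e(c\otimes1)
\end{align*}
are composition with $F\to L$, so they are quasi-isomorphisms. Take
$\lambda(c)=e(c\otimes1)(u)$. Then the second map restricts to a
quasi-isomorphism $\bar{C}\to\bar{U}^*$.

The composite in (\ref{comparison}) acts on a word by cutting it into
$j$ non-empty pieces in all possible ways. It applies a functional
$e(c_i\otimes1)$ to the factor $U$ at each cut, and applies $e$ to all
the other factors $U$. If the $c_i$ lie in $\bar{C}$, then the former
functionals kill $u$, while $e$ kills $\bar{U}$. So a term survives only
when the cuts are exactly the boundaries between the blocks. Therefore,
under (\ref{words}), our map sends the $j$th summand into the $j$th
factor, by the evaluation map
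$$P\otimes D\otimes(\bar{C}\otimes D)^{\otimes j-1}\otimes Q
\longrightarrow\Hom_k(V_j,P).$$
The cohomology of $\Xi$, $\bar{U}$ and $\bar{\Gamma}$ is
finite-dimensional in each degree, and lies in degrees $\leq0$, $\leq0$
and $\leq-1$ respectively. The cohomology of $P$ lies in degrees
$\geq0$. So by the K\"unneth formula this map is a quasi-isomorphism,
and both sides have cohomology only in degrees $\geq j$. This last bound
means that the sum over $j$ and the product over $j$ have the same
cohomology.
\end{proof}

So far the multiplication on $D$ still matters, because $\phi$ can have
a component along $1_C$. This is where the singularity comes in.

\begin{lem}\label{missidentity}
Suppose that $L\notin\langle M\rangle\subset D(S)$. Then there is a
gluing datum $(Q',C',1_{C'},\phi')$, mapping quasi-isomorphically to the
tautological one, and a chain map $\lambda:C'\to k$, such that
$$\lambda(1_{C'})=1\qquad\mbox{and}\qquad\lambda\phi'=0 .$$
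\end{lem}
\begin{proof}
Let $Q'\to Q$ be a semi-free resolution over $R$, and put
$T=Q'\otimes_RP$. We claim that the class of $1_C$ is not in the image
of $H^0(T)\to H^0(C)$.

Any cocycle in $T$ lies in $Q''\otimes_RP$, for some finitely generated
semi-free submodule $Q''\subset Q'$. The complex $Z=Q''\otimes_RX$
belongs to $\langle M\rangle$. We have $Q''\otimes_RP=\Hom_S(F,Z)$, and
the map from here to $C$ is composition with the evaluation $Z\to F$. So
if the claim were false then the identity of $L$ would factor through
$Z$ in $D(S)$, and $L$ would lie in $\langle M\rangle$.

Let $C'$ be the mapping cylinder of $T\to C$. Let $\phi'$ be the
inclusion of $T$, and let $1_{C'}$ be the image of $1_C$. The projection
$C'\to C$ gives the required map of gluing data. By the claim, $1_{C'}$
is non-zero in $H^0(C'/T)$, so there is a chain map $C'/T\to k$ sending
it to $1$.
\end{proof}

\begin{thm}\label{samepoincare}
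Suppose that $L\notin\langle M\rangle\subset D(S)$, and let $B$ and $B'$
be augmented algebras with
$$\dim\Tor_i^B(k,k)=\dim\Tor_i^{B'}(k,k)<\infty$$
for all $i$. Then $\RHom_{A_B}(M,M)\simeq\RHom_{A_{B'}}(M,M)$, by a
chain of quasi-isomorphisms inducing the identity on $\End_S(M)$.
\end{thm}
\begin{proof}
Use the gluing datum and the map $\lambda$ from Lemma
\ref{missidentity}, which do not depend on $B$. By Proposition
\ref{model},
$$\RHom_{A_B}(M,M)\simeq\Sigma_B(Q',C').$$
Now $\phi'$ takes values in $\bar{C}'=\ker\lambda$. So when we write $W$
in the form (\ref{words}), the product in $\Sigma_B(Q',C')$ just
concatenates two words, inserting a letter from $\bar{C}'$ between them.
It never uses the product on $D$.

Consequently any chain map $D\to D'$, multiplicative or not, induces a
map of dgas
$$\Sigma_B(Q',C')\to\Sigma_{B'}(Q',C'),$$
and this is a quasi-isomorphism if $D\to D'$ is. By hypothesis $D$ and
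$D'$ have isomorphic cohomology, so such a quasi-isomorphism exists.
All the maps that we have used restrict to the identity on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $S_0\subset S$ be the given central subalgebra. Simple $S$-modules
are finite-dimensional by the Nullstellensatz, and we claim that one of
them has infinite projective dimension.

Suppose not. For a maximal ideal $\m$ of $S_0$, the global dimension of
$S_\m$ is the maximum of the projective dimensions of its finitely many
simple modules \cite[Chapter III, \S6]{bass}, so it is finite. Given
$N\in\modu S$, the loci where the $n$th syzygy of $N$ is projective then
form an increasing open cover of $\operatorname{Spec}S_0$. One of them
must be the whole space. So $S$ is regular, which is a contradiction.

Let $L$ be such a simple module, and apply Theorem \ref{samepoincare}
with $M=S$ and
$$B_n=k[y]/(y^n),\qquad n\geq2 .$$
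Every $\Tor_i^{B_n}(k,k)$ is one-dimensional, so the algebras $A_{B_n}$
all have the same Ext algebra. However, $I^2/I^3$ is zero for $n=2$ and
non-zero for $n=3$, so the second neighbourhoods differ. Moreover the
largest finite-dimensional right ideal of $A_{B_n}$ has dimension
$c+(n-1)(\dim L)^2$, where $c$ is the corresponding number for $S$. So
no two of these algebras are isomorphic.
\end{proof}

If $S$ is commutative and has a singular $k$-point, then we can take $L$
to be that point, and $A_{B_n}=S\times_kB_n$ is commutative.

\begin{cor}\label{whichG}
Let $S$ be finite-dimensional and $G\in\modu S$. The Ext algebra of
$S\oplus G$, with its projector onto $S$, determines the completion in
every ambient algebra if and only if $S\oplus G$ generates
$D^b(\modu S)$.
\end{cor}
\begin{proof}
One direction is Theorem \ref{reconstruction}. If $S\oplus G$ is not a
generator then some simple module $L$ lies outside
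$\langle S\oplus G\rangle$, and we apply Theorem \ref{samepoincare} to
the algebras $B_n$.
\end{proof}

\subsection{The non-Gorenstein case}

In the examples above the first neighbourhood does not vary with $n$, in
agreement with Theorem \ref{gorenstein}. To make it vary we proceed in
two steps. We find square-zero extensions whose Ext algebra depends only
on the derived dual of a module, and then we find different modules with
the same derived dual.

\begin{prop}\label{squarezero}
Let $S$ be right noetherian, and let $\Pi$ be a finite-dimensional
$S$-module of finite projective dimension. For $L\in\modu S$, let
$$A(L)=S\oplus(\Pi^*\otimes L)$$
be the split square-zero extension. If $L^\vee\cong L'^\vee$ in
$D(S^{op})$, then
$$\RHom_{A(L)}(S,S)\simeq\RHom_{A(L')}(S,S).$$
\end{prop}
\begin{proof}
Let $F\to L$ be a resolution by finitely generated free modules, and put
$P=\Hom_S(F,S)$, which represents $L^\vee$. Apply Lemma \ref{bar} with
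$X=S$, and with $\tilde{I}=\Pi^*\otimes F$ given the zero product. Since
$(F\otimes_S\Pi^*)^*=\Hom_S(F,\Pi)$ is finite-dimensional in each
degree, we get
$$\cK(S,S)=S\oplus\bigoplus_{m\geq1}
P\otimes\Hom_S(F,\Pi)^{\otimes m-1}\otimes\Pi\,[-m].$$
The product is concatenation, using the natural map
$\Pi\otimes_SP\to\Hom_S(F,\Pi)$.

Let $\tilde{\Pi}\to\Pi$ be a finite resolution by finitely generated
projectives, and let $Y\to P$ be any quasi-isomorphism of complexes of
left $S$-modules. The bimodule map
$Y\otimes\tilde{\Pi}[-1]\to P\otimes\Pi[-1]$ extends to a map of dgas
from the tensor algebra over $S$,
$$T_S\big(Y\otimes\tilde{\Pi}[-1]\big)\to\cK(S,S).$$
For $m\geq 1$ the $m$th summand of the source is
$Y\otimes(\tilde{\Pi}\otimes_SY)^{\otimes m-1}\otimes\tilde{\Pi}[-m]$.
Both of the maps
$$\tilde{\Pi}\otimes_SY\to\tilde{\Pi}\otimes_SP=\Hom_S(F,\tilde{\Pi})
\to\Hom_S(F,\Pi)$$
are quasi-isomorphisms, so our map of dgas is a quasi-isomorphism too.
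If $L^\vee\cong L'^\vee$ then we can use the same $Y$ for $L$ and for
$L'$.
\end{proof}

Now let $S$ be a finitely generated commutative algebra, and let $\m$ be
a maximal ideal such that $S_\m$ is not Gorenstein. Let $\kappa=S/\m$,
and let $J$ be its injective hull. For the standard facts about
injective modules used below, see \cite[Chapter 3]{BH}.

\begin{lem}\label{ghost}
There is a module $Z$ of finite length, strictly less than the (possibly
infinite) length of $J$, and an injection $\sigma:\kappa\to Z$ such that
$$\sigma^\vee:Z^\vee\to\kappa^\vee$$
is zero in $D(S)$. The module $Z$ is supported at $\m$.
\end{lem}
\begin{proof}
For any module $Z$, the evaluation maps for $\kappa$ and for $Z$ induce
maps
\begin{align*}
\theta&:H^0(Z\Lotimes_S\kappa^\vee)\to\Hom_S(\kappa,Z),\\
\psi&:H^0(Z\Lotimes_S\kappa^\vee)\to\Hom_{D(S)}(Z^\vee,\kappa^\vee).
\end{align*}
We have $\psi(z)=\theta(z)^\vee$, since both are adjoint to the
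composite
$$Z^\vee\Lotimes_S\kappa\xrightarrow{1\otimes z\otimes1}
Z^\vee\Lotimes_SZ\Lotimes_S\kappa^\vee\Lotimes_S\kappa\longrightarrow S .$$
Any endomorphism $\alpha$ of $\kappa^\vee$ acts on the source of $\psi$,
and $\psi(\alpha z)=\alpha\circ\psi(z)$. Hence
$$\theta(\alpha z)^\vee=\alpha\circ\theta(z)^\vee .$$
So it is enough to find $Z$, $z$ and $\alpha$ with $\theta(z)=0$ and
$\theta(\alpha z)\neq0$, for we can then take $\sigma=\theta(\alpha z)$.

If $\mathcal{I}$ is a minimal injective resolution of $S$, then
$\kappa^\vee=\Hom_S(\kappa,\mathcal{I})$ has zero differential. It is
the graded $\kappa$-vector space with components
$V^i=\Ext^i_S(\kappa,S)$, and we may take $\alpha$ to be any graded
linear endomorphism. The element $\theta(z)(1)\in Z$ is the image of $z$
under the map induced by the inclusion $\kappa^\vee\subset\mathcal{I}$.
On the line spanned by $s\in V^i$, this inclusion represents the
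morphism $s:\kappa[-i]\to S$.

Suppose first that $S_\m$ is artinian, so that it has the same length as
$J$. Its socle $V^0$ contains two linearly independent elements $s$ and
$s'$. Take $Z=S_\m/\kappa s'$ and $z=1\otimes s'$, and choose $\alpha$
with $\alpha s'=s$. Then $\theta(z)(1)=0$, whereas $\theta(\alpha z)(1)$
is the class of $s$, which is not zero.

Otherwise $J$ has infinite length. Since $S_\m$ has infinite injective
dimension, we can choose non-zero elements $s_1\in V^{i_1}$ and
$s_2\in V^{i_2}$ with $i_1\neq i_2$. For $X\in D^b(\modu S)$ there is a
natural isomorphism
$$J\Lotimes_SX\cong\Hom_S(X^\vee,J).$$
Under it, the map $H^0(J\Lotimes_S\kappa[-i_t])\to J$ induced by $s_t$
is obtained by applying $\Hom_S(-,J)$ to the map
$$S\to V^{i_t},\qquad 1\mapsto s_t .$$
So its image is the socle of $J$. Hence there are elements
$z_1,z_2\in H^0(J\Lotimes_S\kappa^\vee)$, with $z_t$ coming from the
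line spanned by $s_t$, such that $\theta(z_1)=\theta(z_2)\neq0$. Take
$z=z_1-z_2$, and let $\alpha$ be the projection onto $V^{i_1}$. Then
$\theta(z)=0$ and $\theta(\alpha z)=\theta(z_1)\neq0$. Finally, $J$ is
the union of its submodules of finite length, so $z$ comes from one of
them, and we take this to be $Z$. The two conditions on $\theta$ still
hold because $Z\to J$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The Gorenstein case is Theorem \ref{gorenstein}. Suppose that $S$ is not
Gorenstein, and take $\sigma:\kappa\to Z$ from Lemma \ref{ghost}. Extend
the inclusion $\kappa\subset J$ along $\sigma$ to a map $Z\to J$. Choose
a submodule $Z_1\subset J$ of finite length, which contains the image of
this map and is strictly longer than $Z$. The inclusion
$\kappa\to Z_1$ factors through $\sigma$, so its dual is also zero.
Therefore
$$(Z/\kappa)^\vee\cong Z^\vee\oplus\kappa^\vee[-1],\qquad
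(Z_1/\kappa)^\vee\cong Z_1^\vee\oplus\kappa^\vee[-1],$$
and the two modules
$$L=Z_1\oplus(Z/\kappa),\qquad L'=(Z_1/\kappa)\oplus Z$$
have isomorphic derived duals.

The Cohen--Macaulay locus of $S$ is open and dense, so it contains a
closed point. Let $\Pi$ be the quotient of the local ring there by a
system of parameters. It is non-zero, finite-dimensional and of finite
projective dimension. By Proposition \ref{squarezero}, the ambient
algebras $A(L)$ and $A(L')$ have the same Ext algebra.

Each of them is its own first neighbourhood. An isomorphism between them
respecting the ideals would identify the right modules $L^{\oplus d}$
and $L'^{\oplus d}$, where $d=\dim\Pi$, up to twisting by an
automorphism of $S$. But $Z_1$ has simple socle, so it is an
indecomposable summand of $L^{\oplus d}$, whereas by the Krull--Schmidt
theorem every indecomposable summand of $L'^{\oplus d}$ has smaller
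dimension than $Z_1$. So there is no such isomorphism.
\end{proof}

\subsection{The finiteness assumption}

It remains to ask if the condition on $I/I^2$ is really needed. It is,
and again the obstacle is not the choice of recipe.

\begin{prop}\label{infinite}
There are augmented algebras $A$ and $A'$ of countable dimension such
that $\RHom_A(k,k)\simeq\RHom_{A'}(k,k)$, but
$A/I^3\not\cong A'/I'^3$.
\end{prop}
\begin{proof}
Let $V_1$ and $V_2$ have countably infinite bases $x_i$ and $y_j$, and
put $V=V_1\oplus V_2$. Let $e$ be the functional on $V_1\otimes V_2$
with $e(x_i\otimes y_j)=\delta_{ij}$. We set
$$A=TV/(R),\quad R=\ker e,\qquad\qquad A'=TV/(R'),\quad R'=V_1\otimes V_2 .$$
No relation begins with a letter from $V_2$, so $V_2\otimes A\to A$ is
injective. Hence
$$0\to R\otimes A\to V\otimes A\to A\to k\to0$$
is exact, and the inclusion of the coalgebra $k\oplus V[1]\oplus R[2]$
into the bar construction of $A$ is a quasi-isomorphism. Dualizing, we
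see that $\RHom_A(k,k)$ is quasi-isomorphic to the graded algebra
$$k\oplus V^*[-1]\oplus R^*[-2],$$
whose product is, up to sign and the order of the factors, the
restriction map
$$V^*\otimes V^*\twoheadrightarrow V_1^*\otimes V_2^*\to R^* .$$
The same is true for $A'$.

The subspace $V_1^*\otimes V_2^*\subset(V_1\otimes V_2)^*$ consists of
the forms of finite rank. It does not contain $e$, so it injects into
$R^*=(V_1\otimes V_2)^*/ke$ as well as into $R'^*$. Its codimension in
$R'^*$ is infinite, as one sees from diagonal forms supported on
disjoint infinite sets, so its codimension in $R^*$ is the same. The two
graded algebras are therefore isomorphic.

On the other hand, $A/I^3$ is a local algebra, and it determines the
kernel $R$ of the multiplication
$$I/I^2\otimes I/I^2\to I^2/I^3 .$$
The space $R'$ is a tensor product of two subspaces of $V$. The space
$R$ is not, since it contains $x_i\otimes y_j$ for all $i\neq j$ but
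does not contain $x_1\otimes y_1$.
\end{proof}

\end{document}
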